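\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[On real zeros of exponential polynomials]{On the number of real zeros of non-oscillating exponential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Shapiro asked whether the number of real zeros of solutions of a linear differential equation with constant complex coefficients is bounded in terms of its order $k$, provided that distinct characteristic roots have distinct real parts. We show that the answer is negative for every $k\ge5$, and we find the maximal number of zeros, up to an absolute factor, in terms of $k$ and the spread of the roots when the latter is large. For $k\le4$ we prove a bound which is polylogarithmic in the spread and, assuming Schanuel's conjecture, a uniform bound.
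\end{abstract}

\subjclass[2020]{Primary 34C10, Secondary 30C15, 11J81}
\keywords{Exponential polynomials, real zeros, non-oscillation, Newton polygon}
\maketitle

\section{Introduction}

Consider an equation
\begin{equation}\label{eq:ode}
y^{(k)}+a_1y^{(k-1)}+\dots+a_ky=0,\qquad a_1,\dots,a_k\in\bC .
\end{equation}

\begin{defi}
Equation \eqref{eq:ode} belongs to the class $\Omega_k$ if no two of its distinct characteristic roots lie on the same vertical line. The \emph{spread} of such an equation is the ratio
$$\frac{\max|\la-\la'|}{\min|\Re\la-\Re\la'|},$$
where $(\la,\la')$ runs over the pairs of distinct characteristic roots. (If there are no such pairs, the spread is $1$.)
\end{defi}

The class $\Omega_k$ consists exactly of those equations whose nontrivial solutions all have finitely many real zeros, see \cite{Sh}. The spread is unchanged if one rescales the real variable or multiplies all solutions by an exponential.

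\medskip
Zeros of exponential polynomials have been studied for more than a century; the early results are surveyed in \cite{La}. If the characteristic roots are real, Rolle's theorem allows at most $k-1$ real zeros. For complex roots, the estimates of Tijdeman \cite{Ti} and Voorhoeve \cite{Vo} bound the number of zeros in a bounded domain. For equations in $\Omega_k$, Novikov and Shapiro \cite{NS} bounded the number of zeros in an infinite horizontal strip, and in particular on $\bR$. Their bound tends to infinity with the spread. On the other hand, Schmidt's theorem \cite{Sc} implies that, throughout $\Omega_k$, the number of \emph{integer} zeros is bounded in terms of $k$ alone. B.~Shapiro asked whether the same holds for real zeros.

\medskip\noindent
{\bf Problem} (\cite[Problem 1]{Sh}). Is the number of real zeros of nontrivial solutions of equations in $\Omega_k$ bounded by a constant depending only on $k$?

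\medskip
Our main result is that it is not.

\begin{tm}\label{th:main}
For every $T>0$, the function
\begin{equation}\label{eq:ex}
1-2e^{(1+iT)x}-4e^{(2-2iT)x}-4e^{(3+iT)x}+4e^{4x}
\end{equation}
has more than $T/2-2$ distinct real zeros. Hence the Problem has a negative answer for every $k\ge5$.
\end{tm}

Since no uniform bound exists, one should ask for the true dependence on the equation. Let $Z_k(\Delta)$ be the supremum of the number of distinct real zeros of nontrivial solutions of equations in $\Omega_k$ with spread at most $\Delta$. Throughout, $C$ denotes positive absolute constants, not always the same.

\begin{tm}\label{th:order}
For all $k\ge5$ and $\Delta\ge20k$,
$$\frac{k\Delta}{800}\le Z_k(\Delta)\le Ck\Delta .$$
Moreover, $Z_k(\Delta)\le Ck(k+\Delta)$ for all $k\ge1$ and $\Delta\ge1$.
\end{tm}

This linear growth begins exactly at order five.

\begin{tm}\label{th:low}
Let $k\le4$.
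\begin{itemize}
\item[(i)] There is an absolute constant $\kappa$ such that $Z_k(\Delta)\le C(\log\Delta)^\kappa$ for all $\Delta\ge2$.
\item[(ii)] If Schanuel's conjecture holds, then $Z_k(\Delta)\le C$ for all $\Delta$.
\end{itemize}
\end{tm}

Thus, under Schanuel's conjecture, a uniform bound exists if and only if $k\le4$. For $k\le2$ it exists trivially. For $k=3$ (a case singled out in \cite{Sh}) and $k=4$ we do not prove it unconditionally. Only Theorem~\ref{th:low}(ii) depends on an unproved hypothesis.

\begin{rem}
The upper bound in Theorem~\ref{th:order} uses the method of \cite{NS}: one discards the region where a single term dominates and applies a local estimate to the rest. For simple roots, the bound of \cite{NS} has the order $k^2+k\mathcal L/g$, where $g$ is the least gap between the real parts and $\mathcal L$ is the length of the shortest polygonal path through the roots. For multiple roots, the zeros are confined there to a set of length $O(k^3\log k)/g$. We reduce this length to $O(k)/g$, which gives the sharp order.
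\end{rem}

\begin{rem}
A real zero of $y(z)$ is also a zero of $\overline{y(\bar z)}$, so Theorem~\ref{th:low} is related to H.~S.~Shapiro's conjecture on common zeros of exponential sums. The general schemes of our Steps 5 and 6 are known in that setting. Point counting combined with Ax's theorem, in the manner of Pila and Zannier \cite{PZ}, is applied to coprime exponential polynomials in \cite{St}. Schanuel's conjecture is applied to exponential sums in \cite{Zi}, \cite{DMT}, \cite{DE}. The ingredient specific to the Problem is Proposition~\ref{prop:alg}, which rules out, for $k\le4$, the kind of factorization that is behind \eqref{eq:ex}.
\end{rem}

\section{Proofs}

Theorem~\ref{th:main} is proved in Step 1, Theorem~\ref{th:order} in Steps 2--3, and Theorem~\ref{th:low} in Steps 4--6.

\medskip\noindent
Step 1. A five-term sum with a real factor.

A real zero of a complex-valued function must satisfy two real equations. We obtain many such zeros by making the function divisible by a real-valued one. Substituting $Q=a^2+2b^2$ and $P=2ab$ in
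$$(Q-Pe^{i\theta}-Pe^{-i\theta})(Q+Pe^{-i\theta})=Q^2-P^2-PQe^{i\theta}-P^2e^{-2i\theta},$$
we get
\begin{multline}\label{eq:id}
(a^2+2b^2-4ab\cos\theta)(a^2+2b^2+2abe^{-i\theta})\\
=a^4-2a^3b\,e^{i\theta}-4a^2b^2e^{-2i\theta}-4ab^3e^{i\theta}+4b^4 .
\end{multline}

\begin{lm}\label{lm:sign}
Let $a(x)$ and $b(x)$ be positive continuous functions on an open interval of length $\ell$, with $|b/a-1|<1/\sqrt2$. Then, for $\theta=Tx$, expression \eqref{eq:id} has at least $\ell T/\pi-2$ distinct zeros in this interval.
\end{lm}

\begin{proof}
The first factor in \eqref{eq:id} is real. It is positive when $\cos Tx=-1$, and it equals $a^2\bigl(2(b/a-1)^2-1\bigr)<0$ when $\cos Tx=1$. So its sign alternates along $\frac\pi T\bZ$. The interval contains at least $\ell T/\pi-1$ points of this progression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $a=1$, $b=e^x$ and $\theta=Tx$, the right-hand side of \eqref{eq:id} is \eqref{eq:ex}. The condition $|e^x-1|<1/\sqrt2$ defines an interval of length $2\log(1+\sqrt2)>\pi/2$, and Lemma~\ref{lm:sign} gives the first claim.

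Put $\nu_l=0,1,-2,1$ for $l\equiv0,1,2,3\pmod4$ respectively. The equation with the characteristic roots
\begin{equation}\label{eq:roots}
l+iT\nu_l,\qquad l=0,1,\dots,k-1,
\end{equation}
belongs to $\Omega_k$, and for $k\ge5$ it is satisfied by \eqref{eq:ex}.
\end{proof}

\medskip\noindent
Step 2. The lower bound in Theorem~\ref{th:order}.

We keep the roots \eqref{eq:roots} and take $T=3\Delta/10$. The spread is at most $k-1+3T\le\Delta$. Set $n=\lfloor(k-5)/16\rfloor$ and
$$a(x)=\sum_{j=0}^ne^{4jx-8j^2},\qquad b(x)=\sum_{j=0}^ne^{(4j+1)x-8j^2-4j}.$$
For $0\le h\le4$, the product $a^{4-h}b^h$ is a linear combination of the functions $e^{lx}$ with $l\equiv h\pmod 4$ and $0\le l\le16n+4\le k-1$. Therefore \eqref{eq:id} with $\theta=Tx$ solves our equation. This solution is nontrivial, since its constant term is $1$.

Near each point $4j$, $0\le j\le n$, the $j$-th terms of $a$ and $b$ dominate. Indeed, let $x=4j+u$ with $|u|<1/4$, and put $\phi=8j^2+4ju$. Then
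$$a(x)=e^{\phi}\sum_{d=-j}^{n-j}e^{4du-8d^2},\qquad b(x)=e^{\phi+u}\sum_{d=-j}^{n-j}e^{4du-8d^2-4d}.$$
Both sums lie between $1$ and $1+2\sum_{d\ge1}e^{5d-8d^2}<1.1$. Hence
$$\tfrac12<e^{-1/4}/1.1<b/a<1.1\,e^{1/4}<\tfrac32 .$$
Lemma~\ref{lm:sign} now applies to $n+1$ disjoint intervals of length $1/2$. Each contains at least $T/(2\pi)-2\ge\Delta/40$ zeros, because $\Delta\ge100$. Finally, $n+1\ge\max\{1,(k-4)/16\}\ge k/20$, so there are at least $k\Delta/800$ zeros in total.

\medskip\noindent
Step 3. The upper bound in Theorem~\ref{th:order}.

Take a nontrivial solution of an equation in $\Omega_k$ with spread at most $\Delta$. After multiplying by an exponential and rescaling $x$, we can write it as
\begin{equation}\label{eq:y}
y(x)=\sum_{j=0}^{m-1}p_j(x)e^{\la_jx},\qquad \la_j=\mu_j+i\om_j ,
\end{equation}
where the $p_j$ are nonzero polynomials and
$$\sum_j(\deg p_j+1)\le k,\qquad \la_0=0,\qquad \mu_{j+1}-\mu_j\ge1,\qquad|\la_j|\le\Delta .$$
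We keep this normalization for the rest of the paper.

\begin{prop}\label{prop:win}
The real zeros of \eqref{eq:y} lie in at most $2k$ intervals of total length at most $Ck$.
\end{prop}

The polynomial factors are handled by the next lemma. Its proof adapts a classical argument for Kolmogorov's weak-type inequality.

\begin{lm}\label{lm:lip}
Let $p$ be a complex polynomial of degree $n\ge1$. There is a set $E\subset\bR$, which contains the real roots of $p$ and consists of at most $2n$ intervals of total length at most $Cn$, such that
$$\bigl|\log|p(x)|-\log|p(x')|\bigr|\le|x-x'|/4\qquad\text{for all }x,x'\in\bR\setminus E.$$
\end{lm}

\begin{proof}
Replacing a root by its conjugate does not change $|p|$ on $\bR$. So we may assume that $p$ has no roots in the half-plane $\mathbb H=\{\Im z>0\}$. Then $\psi=6ip'/p$ has positive real part in $\mathbb H$. Put
$$U=\{z\in\mathbb H:|\psi(z)|>1\},\qquad E=\bigcup_{z\in U}(\Re z-2\Im z,\ \Re z+2\Im z).$$

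The harmonic function $v=\Re\frac{\psi}{1+\psi}$ takes values in $(0,1)$ and exceeds $1/2$ on $U$. Since $\tau v(i\tau)\to6n$ as $\tau\to+\infty$, it is the Poisson integral of a non-negative function with integral $6\pi n$. Its non-tangential maximal function, for the cones $|\Re z-x|<2\Im z$, exceeds $1/2$ on $E$. The weak type $(1,1)$ estimate for this maximal function \cite[Ch.~I]{Ga} gives $|E|\le Cn$.

Let $B=\{x\in\bR:|\psi(x)|>1\}$, with the real poles of $\psi$ included. Then $B\subset E$. The set $B$ is open and bounded, and the endpoints of its components are roots of the polynomial $36|p'(x)|^2-|p(x)|^2$ of degree $2n$. So $B$ has at most $2n$ components. Every component $U'$ of $U$ is bounded, and by the maximum principle it has a boundary point $x_0\in B$. It then contains a small half-disk centered at $x_0$. The part of $E$ contributed by $U'$ is thus an interval containing $x_0$. Hence each component of $E$ contains a component of $B$, and $E$ has at most $2n$ components.

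Finally, join two points $x,x'\notin E$ through $\mathbb H$ by two segments of slopes $\pm1$. This path avoids $U$, so $|p'/p|\le1/6$ on it. Its length is $\sqrt2|x-x'|$, and $\sqrt2/6<1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:win}]
Let $E_j$ be the set given by Lemma~\ref{lm:lip} for $p_j$, with $E_j=\emptyset$ if $p_j$ is constant. Extend $\log|p_j|$ from $\bR\setminus E_j$ to a $\frac14$-Lipschitz function $\ell_j$ on $\bR$, and put $h_j(x)=\ell_j(x)+\mu_jx$. For $l>j$, the difference $h_l-h_j$ increases at a rate of at least $(l-j)-\frac12\ge(l-j)/2$. Therefore the nonempty sets among
$$J_j=\{x:h_j(x)=\max\nolimits_lh_l(x)\}$$
are closed intervals which follow each other in the order of $j$. Altogether they have at most $m-1$ finite endpoints.

Suppose that $x\in J_j$ lies outside all $E_l$ and at a distance of at least $2\log4$ from these endpoints. Then $x\pm2\log4\in J_j$, whence $h_l(x)\le h_j(x)-|l-j|\log4$ for all $l$. As $\sum_{l\ne j}4^{-|l-j|}<2/3$, the modulus of the $j$-th term of \eqref{eq:y} exceeds the sum of the moduli of the others, and $y(x)\ne0$. The points that we excluded form at most $2(k-m)+m-1$ intervals, of total length at most $C(k-m)+4(m-1)\log4$.
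\end{proof}

Tijdeman's theorem \cite{Ti} says that a function \eqref{eq:y} with $|\la_j|\le\Delta$ has at most $3(k-1)+4R\Delta$ zeros in any closed disk of radius $R$. Applying it to the disks whose diameters are the intervals of Proposition~\ref{prop:win}, we obtain $Z_k(\Delta)\le6k^2+Ck\Delta$. Together with Step 2, this proves Theorem~\ref{th:order}.

\medskip\noindent
Step 4. Self-conjugate factors for $k\le4$.

Let $L\subset\bC$ be an algebraically closed field stable under complex conjugation. On the ring
$$\mathcal R=L[x,t_1^{\pm1},\dots,t_r^{\pm1},w_1^{\pm1},\dots,w_s^{\pm1}]$$
consider the involution $*$ which conjugates the coefficients, fixes $x$ and all $t_l$, and sends $w_l$ to $w_l^{-1}$. At points with real $x,t_l$ and $|w_l|=1$ it acts on values as complex conjugation. By a \emph{subsum} of a sum we always mean a nonempty proper one.

\begin{prop}\label{prop:alg}
Let $F=\sum_jp_j(x)t^{\al_j}w^{\beta_j}\in\mathcal R$, where $p_j\ne0$ and $\sum_j(\deg p_j+1)\le4$. Assume that the $\al_j\in\bZ^r$ are pairwise distinct and the $\beta_j\in\bZ^s$ are not all equal. If a $*$-invariant prime ideal $\fp$ contains $F$ but none of its subsums, then the height of $\fp$ is at least $2$.
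\end{prop}

Reducible quadrinomials were classified by Fried and Schinzel \cite{FS}. In our situation the symmetry allows a direct argument.

\begin{proof}
Otherwise $\fp=(G)$, where $G$ is an irreducible factor of $F$ and $G^*$ is a unit multiple of $G$. Denote by $N(\cdot)$ the Newton polytope in the space of exponents $(\al,\beta)$, with $x$ treated as a part of the coefficients. Then $N(G)$ is a Minkowski summand of $N(F)$. It is also \emph{symmetric}, that is, invariant under a reflection $(\al,\beta)\mapsto(\al,\mathrm{const}-\beta)$. Moreover, $\beta$ is not constant on $N(G)$. If it were, $G$ would divide each $w$-homogeneous part of $F$, and these parts are subsums.

Suppose that $N(F)$ is a simplex. Every summand of a simplex, other than a point, is homothetic to it, so $N(F)$ is symmetric. Its vertices have distinct $\al$, so the reflection fixes each of them. Then $\beta$ is constant on $N(F)$, contrary to the assumption.

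Thus $N(F)$ is a planar quadrilateral. It follows that all $p_j$ are constant and $G$ does not involve $x$. Call a segment \emph{vertical} if $\al$ is constant on it. The polygon $N(F)$ has no vertical sides, so $N(G)$ has none and is not itself a vertical segment. A symmetric segment on which $\beta$ is not constant is vertical. Hence $N(G)$ is two-dimensional. In particular,
\begin{equation}\label{eq:nobin}
F\text{ is not a product of two binomials.}
\end{equation}

The linear plane parallel to $N(F)$ and $N(G)$ is rational and invariant under $(\al,\beta)\mapsto(\al,-\beta)$. Neither $\al$ nor $\beta$ vanishes identically on it. So its integer points have a basis of the form $(\al',0)$, $(0,\beta')$. Dividing $F$ and $G$ by monomials and taking $t^{\al'}$, $w^{\beta'}$ as new variables, we may assume that $r=s=1$.

Now $N(G)$ has a horizontal axis of symmetry and no vertical sides. Its leftmost and rightmost vertices therefore lie on the axis, and it has at least two sides above the axis and two below. Each outer normal to a side of $N(G)$ is an outer normal to a side of $N(F)$, so the two polygons have the same four normals. Consequently, for some $u,v>0$, the left, top, bottom and right vertices of $N(F)$ are, after a translation,
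$$V_0=(0,0),\qquad V_1=\tau(1,u),\qquad V_2=\sigma(1,-u),$$
$$V_3=V_1+(\rho-\tau)(1,-v)=V_2+(\rho-\sigma)(1,v),$$
where $0<\sigma,\tau<\rho$ and $\sigma\ne\tau$. Since $G$ also divides $F^*$, we may replace $F$ by $F^*$ if necessary and assume that $\sigma<\tau$. Write $F=c_0+c_1M_1+c_2M_2+c_3M_3$, where $M_j$ is the monomial with exponent $V_j$.

Consider the weights $\ell_\pm(\al,\beta)=\al\pm\beta/v$. The common value $\ell_+(V_1)=\ell_+(V_3)$ exceeds $\ell_+(V_0)$ by $\tau(1+u/v)$ and $\ell_+(V_2)$ by $2(\rho-\sigma)$. The common value $\ell_-(V_2)=\ell_-(V_3)$ exceeds $\ell_-(V_0)$ by $\sigma(1+u/v)$ and $\ell_-(V_1)$ by $2(\rho-\tau)$. As $\sigma<\tau$,
\begin{equation}\label{eq:gap}
d_+:=\min\{\tau(1+u/v),\,2(\rho-\sigma)\}>\min\{\sigma(1+u/v),\,2(\rho-\tau)\}.
\end{equation}

The weight $\ell_+$ attains its maximum on $N(G)$ along a side. By the Newton--Puiseux theorem, the curve $G=0$ has a branch $w_+(t)\sim ct^{1/v}$ as $t\to+\infty$, with $c\ne0$. On this branch $F=0$, so $M_3/M_1=-c_1/c_3+O(t^{-d_+})$. Since $M_3/M_1$ is a nonzero integer power of $wt^{-1/v}$, we get
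$$w_+(t)=ct^{1/v}\bigl(1+O(t^{-d_+})\bigr).$$
Because $G^*$ is a unit multiple of $G$, both $G$ and $F$ also vanish on the branch
$$w_-(t)=1/\overline{w_+(t)}=\bar c^{\,-1}t^{-1/v}\bigl(1+O(t^{-d_+})\bigr).$$

Substitute $w_-$ in $F$ and divide by $t^{\ell_-(V_2)}$. The sum $c_2M_2+c_3M_3$ becomes a constant plus $O(t^{-d_+})$. The terms $c_0$ and $c_1M_1$ become asymptotic to nonzero multiples of $t^{-\sigma(1+u/v)}$ and $t^{-2(\rho-\tau)}$. Hence the constant is zero and, by \eqref{eq:gap}, the last two terms cancel to leading order. In other words, along $w_-$,
$$M_3/M_2\to-c_2/c_3,\qquad M_1\to-c_0/c_1 .$$
The second limit forces $\ell_-(V_1)=0$, that is, $u=v$. Then $N(F)$ is a parallelogram and $M_3=M_1M_2$. Comparing the two limits gives $c_0c_3=c_1c_2$. Thus $F=(c_0+c_1M_1)(1+c_2M_2/c_0)$, which contradicts \eqref{eq:nobin}.
\end{proof}

\medskip\noindent
Step 5. The polylogarithmic bound for $k\le4$.

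From now on $k\le4$, and ``bounded'' refers to absolute constants. Call a real zero of \eqref{eq:y} \emph{non-degenerate} if no subsum of \eqref{eq:y} vanishes there.

A single term of \eqref{eq:y} has at most three zeros. A real zero of a sum of two terms satisfies $|p_j|^2e^{2\mu_jx}=|p_l|^2e^{2\mu_lx}$, and by Rolle's theorem this equation has boundedly many real solutions. If a subsum vanishes at a zero of $y$, so does the complementary subsum, and one of the two has at most two terms. Hence the number of degenerate zeros is bounded. The same reasoning disposes of the case $m\le2$, and Rolle's theorem disposes of the case when all $\om_j$ vanish. So in both parts of Theorem~\ref{th:low} it suffices to count non-degenerate zeros, assuming that $m\in\{3,4\}$ and $\om:=\max_j|\om_j|>0$.

We use two known results.

\begin{tm}[Ax \cite{Ax}]\label{th:ax}
Let $z_1,\dots,z_N$, $N\ge1$, be complex-valued analytic functions on an interval, linearly independent over $\bQ$ modulo constants. Then
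$$\trdeg_\bC\bC(z_1,\dots,z_N,e^{z_1},\dots,e^{z_N})\ge N+1 .$$
\end{tm}

\begin{tm}[Binyamini, Novikov and Zak {\cite[Theorem 1]{BNZ}}]\label{th:bnz}
Let $X$ be a restricted sub-Pfaffian set containing no connected semialgebraic set of positive dimension. Then the number of rational points of height at most $H$ in $X$ is at most a polynomial in $\log H$, and this polynomial depends only on the format and the degree of $X$.
\end{tm}

The format and the degree depend neither on the real coefficients in the definition of $X$ nor on the size of the compact box to which the Pfaffian functions are restricted; compare the proof of \cite[Corollary 1]{BNZ}.

\begin{proof}[Proof of Theorem~\ref{th:low}(i)]
By Proposition~\ref{prop:win} and a translation of $x$, it is enough to count the non-degenerate zeros in $I=[0,C]$. Put $\theta_0=0$. Let $Y\subset I\times[-\pi,\pi]^{m-1}$ be the set of points $(x,\theta_1,\dots,\theta_{m-1})$ at which
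\begin{equation}\label{eq:Phi}
\sum_{j=0}^{m-1}p_j(x)e^{\mu_jx+i\theta_j}
\end{equation}
vanishes while none of its subsums does. Let $X\subset\bR^{m-1}$ be the image of $Y$ under the map $n_j=(\om_jx-\theta_j)/(2\pi)$. The set $Y$ is defined by boundedly many polynomial conditions of bounded degree in $x$ and in the Pfaffian chain formed by $e^{\mu_jx}$, $\tan(\theta_j/4)$, $\cos^2(\theta_j/4)$. So $X$ is restricted sub-Pfaffian, of bounded format and degree.

Every non-degenerate zero in $I$ gives an integer point of $X$ of height at most $C\Delta$. The zeros giving the same point lie in an interval of length $2\pi/\om$, hence in three intervals shorter than $\pi/\om$. On such a short interval, each operator $(d/dx-\mu_j)^2+\om_j^2$ annihilates a positive function and therefore splits into real first-order factors. A product of at most four of these operators annihilates $\Re y$ and $\Im y$. By Rolle's theorem, $y$ has at most $7$ zeros in each short interval. Thus at most $21$ zeros give the same integer point. By Theorem~\ref{th:bnz}, it remains to show that $X$ contains no semialgebraic arc.

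Suppose that it contains one. Since $Y$ is a bounded semianalytic set, a subarc lifts to a real-analytic arc in $Y$. Regard $x,\theta_j,n_j$ as analytic functions on the latter. Then $\trdeg_\bC\bC(n)=1$. Choose integer combinations $\vartheta_1,\dots,\vartheta_s$ of the $\theta_j$ which form a basis of the group generated by the $\theta_j$ modulo constants. Write $\theta_j=\beta_j\cdot\vartheta+\mathrm{const}$ with $\beta_j\in\bZ^s$, and put $w_l=e^{i\vartheta_l}$.

If all $\theta_j$ were constant, then \eqref{eq:Phi} would be a nonzero exponential polynomial in $x$, forcing $x$ and $n$ to be constant too. So $s\ge1$. As $\beta_0=0$, the $\beta_j$ are not all equal.

Assume first that $x$ is constant. Then $\vartheta_l\in\bC(n)$, and Theorem~\ref{th:ax} shows that $w_1,\dots,w_s$ are algebraically independent over $\bC$. Each $w$-homogeneous part of \eqref{eq:Phi} must then vanish, contrary to the definition of $Y$.

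Assume now that $x$ is not constant. Let $\gamma_1,\dots,\gamma_r$ be a basis of the group generated by the $\mu_j$, and put $t_l=e^{\gamma_lx}$. Then \eqref{eq:Phi} takes the form $F(x,t,w)$, with $F$ as in Proposition~\ref{prop:alg} and $L=\bC$. Separating real and imaginary parts, we see that the $r+s$ functions $\gamma_lx$, $i\vartheta_l$ are linearly independent over $\bQ$ modulo constants. By Theorem~\ref{th:ax}, $\trdeg_\bC\bC(x,\vartheta,t,w)\ge r+s+1$. Since $\vartheta_l\in\bC(x,n)$, it follows that
$$\trdeg_\bC\bC(x,t,w)\ge r+s .$$
So the prime ideal of relations between $x,t,w$ has height at most $1$. But it is $*$-invariant, and it contains $F$ and none of its subsums. This contradicts Proposition~\ref{prop:alg}.
\end{proof}

\medskip\noindent
Step 6. The conditional uniform bound for $k\le4$.

Schanuel's conjecture asserts that $\trdeg_\bQ\bQ(A,e^A)\ge\dim_\bQ A$ for every finite-dimensional $\bQ$-subspace $A\subset\bC$. We keep the reductions made at the beginning of Step 5.

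\begin{lm}\label{lm:rank}
Assume Schanuel's conjecture. Then the non-degenerate real zeros of $y$ span a $\bQ$-vector space of dimension at most $96$.
\end{lm}

\begin{proof}
Let $K$ be the field generated by $i$ and by the real and imaginary parts of all $\la_j$ and of all coefficients of the $p_j$. Then $\trdeg_\bQ K\le16$. For a finite set $S$ of non-degenerate zeros, let $A_S$ be the $\bQ$-span of the numbers $\mu_jx$, $i\om_jx$ with $x\in S$. Let $L_S$ be the algebraic closure of $K(A_S,e^{A_S})$ in $\bC$. Both $A_S$ and $L_S$ are stable under conjugation. Put
$$\delta(S)=\trdeg_\bQ L_S-\dim_\bQ A_S .$$
Then $\delta(\emptyset)\le16$, and $\delta(S)\ge0$ by Schanuel's conjecture.

Let $S'=S\cup\{x\}$ be obtained by adding one more non-degenerate zero, and let $d=\dim_\bQ A_{S'}/A_S\le6$. If $d=0$, then $\delta(S')=\delta(S)$. We claim that if $d>0$, then $\trdeg_{L_S}L_{S'}\le d-1$, so that $\delta(S')\le\delta(S)-1$.

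Suppose that $x\notin L_S$. Choose bases $\gamma_1,\dots,\gamma_r$ and $\eta_1,\dots,\eta_s$ of the groups generated by the $\mu_j$ and by the $\om_j$. A nontrivial rational combination of the numbers $\gamma_lx$, $i\eta_lx$ equals $cx$ with $c\in K\setminus\{0\}$, so it does not lie in $A_S$. Thus $d=r+s$. Put $t_l=e^{\gamma_lx}$ and $w_l=e^{i\eta_lx}$. Proposition~\ref{prop:alg} applies to the ideal of relations between $x,t,w$ over $L_S$. It gives $\trdeg_{L_S}L_{S'}\le(r+s+1)-2=d-1$.

Suppose that $x\in L_S$, so that $A_{S'}\subset L_S$. Let $\xi_1,\dots,\xi_d$ represent a basis of the subgroup of $A_{S'}/A_S$ generated by all $\mu_jx$ and $i\om_jx$. The field $L_{S'}$ is algebraic over $L_S(e^{\xi_1},\dots,e^{\xi_d})$. Each term of $y(x)$ is an element of $L_S$ times a Laurent monomial in the $e^{\xi_l}$. If the $e^{\xi_l}$ were algebraically independent over $L_S$, non-degeneracy would force all these monomials to coincide. As $\la_0=0$, this would mean that $\la_jx\in A_S$ for all $j$. Taking conjugates, we would get $\mu_jx,\,i\om_jx\in A_S$, that is, $d=0$. The claim follows.

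Hence, when zeros are added one at a time, the space $A_S$ grows at most $16$ times, and $\dim A_S\le96$. It remains to note that $S\subset\mu_1^{-1}A_S$.
\end{proof}

\begin{tm}[Evertse, Schlickewei and Schmidt \cite{ESS}]\label{th:ess}
Let $\Gamma\subset(\bC^*)^N$ be a subgroup of finite rank $\rho$, and let $b_1,\dots,b_N\in\bC^*$. The equation $b_1z_1+\dots+b_Nz_N=1$ has at most $\exp\bigl((6N)^{3N}(\rho+1)\bigr)$ solutions $z\in\Gamma$ for which no subsum of the left-hand side vanishes.
\end{tm}

\begin{proof}[Proof of Theorem~\ref{th:low}(ii)]
By Lemma~\ref{lm:rank}, the non-degenerate zeros lie in a subgroup of $\bR$ of rank at most $96$. If all $p_j$ are constant, Theorem~\ref{th:ess} leaves boundedly many values for the vector $(e^{\la_1x},\dots,e^{\la_{m-1}x})$. This suffices, because $|e^{\la_1x}|$ determines $x$.

Otherwise $m=3$, one of the $p_j$ is linear and the other two are constant. The equation $y(x)=0$ can then be written as
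\begin{equation}\label{eq:lin}
x+c+c'e^{\la'x}+c''e^{\la''x}=0,
\end{equation}
where $c'c''\ne0$ and the numbers $0,\Re\la',\Re\la''$ are distinct. Subtracting the conjugate equation gives
$$(c-\bar c)+c'e^{\la'x}-\overline{c'}e^{\overline{\la'}x}+c''e^{\la''x}-\overline{c''}e^{\overline{\la''}x}=0 .$$
Omit the term $c-\bar c$ if it is zero, and partition the terms into minimal groups with zero sum. There are boundedly many possible partitions.

If some group contains two terms whose exponents have different real parts, then Theorem~\ref{th:ess} leaves boundedly many values for the ratio of these terms, and the modulus of the ratio determines $x$. If there is no such group, then $c$, $c'e^{\la'x}$ and $c''e^{\la''x}$ are all real. In that case \eqref{eq:lin} turns into one of the four equations
$$x+c\pm|c'|e^{x\Re\la'}\pm|c''|e^{x\Re\la''}=0,$$
each of which has at most three real solutions by Rolle's theorem.
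\end{proof}

\end{document}
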